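# Alternating sign matrices with a prescribed frame of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Romik counted alternating sign matrices (ASMs) with prescribed first and last rows and columns. We solve this problem for any number of prescribed lines on each of the four sides, with arbitrary weights for inversions and entries −1. The answer is one coefficient of a rational function built from the singly refined enumeration, with at most one variable for each prescribed line. This answers a question of Fischer. We also prove Gorin's prediction that the GUE-corners processes at the four sides of a random ASM are independent. We prove it in total variation, and for every six-vertex weighting with Δ < 1.

## 1. Known results and what is new

To my knowledge, the strongest previous results are the following.

- **Four sides, one line on each.** Ayyer and Romik [AR] found the unweighted enumeration. Behrend [Be] determined it with weights for inversions and −1's.
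- **One side, any number of lines.** Colomo and Pronko [CP2] gave a multiple integral formula. The unweighted numbers were introduced by Fischer and Romik [FR].
- **Several sides, several lines.** Fischer [F] obtained linear relations. She suggested that the enumeration by top and bottom rows together with left and right columns might reduce to the enumeration by top and bottom rows only, and proved a relation of this kind for three lines.
- **Arbitrary boundary conditions.** Baxter's perimeter Bethe ansatz [Bax] expresses the partition function as a Bethe wave function. It has one particle for every line of the lattice, so its size grows with the lattice.
- **Asymptotics.** Gorin [G] proved that a uniform ASM converges near one side to the GUE-corners process. He wrote that "it is very plausible that the four limiting GUE–corners processes are jointly independent". Gorin and Liechty [GL] extended the one-side theorem to all Δ < 1.

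The main result, Theorem 1, treats **four sides, arbitrary depths and arbitrary weights together**. Theorem 2 evaluates the polynomial that appears in it. Corollary 3 gives Fischer's reduction whenever at most $n$ lines of an $n\times n$ ASM are prescribed, and shows that top rows alone suffice. Theorem 4 proves and strengthens Gorin's prediction.

The obstacle to greater depth is that the corners of the frame couple adjacent sides. At depth one they produce six correction terms in [AR]. The new idea is to assign one corner to each side, cyclically. Every term in which that corner is nonzero then vanishes modulo high powers of that side's variables.

## 2. Statements

Write $[m]=\{1,\dots,m\}$ and $V(z)=\prod_{r<t}(z_t-z_r)$.

### Weights

An ASM is a square $\{0,\pm1\}$-matrix in which the nonzero entries of each row and column alternate in sign and sum to 1. The *left sum* of a cell is the sum of the entries strictly to its left, and its *upper sum* is defined likewise. A zero entry is an *$a$-zero* if these two sums are equal, and a *$b$-zero* otherwise.

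Fix $a,b>0$ and put
$$\operatorname{wt}(M)=a^{\#a\text{-zeros}}\,b^{\#b\text{-zeros}}.$$
This is the six-vertex model with $c=1$ and $\Delta=(a^2+b^2-1)/(2ab)$. For an ASM of order $n$ with inversion number $\nu$ and with $\mu$ entries $-1$, the exponents are $2\nu$ and $n(n-1)-2\nu-2\mu$. So the weight records both bulk statistics of [Be].

Let $Z_n$ be the total weight of the ASMs of order $n$, with $Z_0=1$. Define $h_n(z)$ so that the coefficient of $z^{i-1}$ in $Z_nh_n(z)$ is the total weight of those with $M_{1i}=1$. For $a=b=1$, Zeilberger's theorem [Z] gives
$$Z_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad h_n(z)=\sum_{i=1}^n\frac{\binom{n+i-2}{n-1}\binom{2n-i-1}{n-1}}{\binom{3n-2}{n-1}}\,z^{i-1}.$$

Put
$$\alpha(z,w)=z+b^2(z-1)(w-1),\qquad \beta(z,w)=w+a^2(z-1)(w-1),$$
$$\phi(x,y)=a^2xy-(a^2+b^2-1)x+b^2,\qquad \rho(z)=\phi(z,z).$$
A bar denotes exchange of $a$ and $b$. Attach a variable $z_i$ to row $i$ and $w_j$ to column $j$. Give cell $(i,j)$ the following *inhomogeneous weight*.

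| entry | $1$ | $-1$ | $a$-zero | $b$-zero |
|---|---|---|---|---|
| weight | $1$ | $\rho(z_i)\bar\rho(w_j)$ | $a\,\alpha(z_i,w_j)$ | $b\,\beta(z_i,w_j)$ |

Let $Z_n(z;w)$ be the sum, over ASMs of order $n$, of the product of these weights. It is a polynomial, symmetric in $z$ and in $w$ by (5) below. Unlisted variables are set to 1. Setting all of them to 1 recovers $\operatorname{wt}$.

### Frames

Number the sides $s=1,2,3,4\pmod 4$ in the order top, left, bottom, right. Let $M^{(s)}$ be $M$ rotated so that side $s$ is on top. Side $s+1$ is then on the left. Positions along each side are numbered clockwise, that is, from left to right in $M^{(s)}$.

A subscript $s$ on $a,b,\alpha,\phi$ means that $a$ and $b$ are exchanged when $s$ is even. A quarter turn exchanges the two types of zeros, and $\beta(z,w)=\bar\alpha(w,z)$. Hence, if lines keep their variables, $M^{(s)}$ with parameters $(a_s,b_s)$ has the same inhomogeneous weight as $M$.

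Take a rectangle with $m_1=m_3\ge1$ columns and $m_2=m_4\ge1$ rows. Let $I=(I_1,\dots,I_4)$, where
$$I_s=\{i_{s,1}<\dots<i_{s,k_s}\}\subseteq[m_s].$$
Just outside side $s$, write a border entry 1 at each position in $I_s$ and 0 at the other positions. A *filling* is a $\{0,\pm1\}$-array on the rectangle such that in every row and column, border entries included, the nonzero entries alternate and sum to 1.

Let $N(I)$ be the total weight $\operatorname{wt}$ of the fillings. Border entries count towards left and upper sums but carry no weight. Thus $N(I)$ is the six-vertex partition function of a rectangle with arbitrary fixed boundary arrows.

Summing the entries by rows and by columns shows that $N(I)=0$ unless
$$m_1+k_2+k_4=m_2+k_1+k_3=:n.\tag{1}$$

Now fix the outer $p_s$ lines on each side $s$ of an ASM, leaving a nonempty inner rectangle. For each line that meets the rectangle, replace its two fixed parts by their sums. This gives border data $I$ with $k_s\le p_s$. The ASMs with the given frame correspond bijectively to the fillings, and their total weight is $N(I)$ times the weight of the frame. So it suffices to compute $N(I)$.

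### Results

Introduce variables $x_s=(x_{s,1},\dots,x_{s,k_s})$ and put
$$\Omega(x)=\prod_{s=1}^4\left(\ \prod_{1\le r<t\le k_s}\frac{x_{s,t}-x_{s,r}}{\phi_s(x_{s,r},x_{s,t})}\ \prod_{r=1}^{k_s}\prod_{t=1}^{k_{s+1}}\frac1{a_s\,\alpha_s(x_{s,r},x_{s+1,t})}\right).$$
No denominator vanishes at the origin, so $\Omega$ is a power series. Let $[x^{I-1}]$ extract the coefficient of $\prod_{s,r}x_{s,r}^{\,i_{s,r}-1}$.

**Theorem 1.** For all $a,b>0$ and all $I$ satisfying (1),
$$N(I)=\prod_{s=1}^4\frac{(ab)^{\binom{k_s}2}}{\prod_{i\in I_s}a_s^{\,i-1}b_s^{\,m_s-i}}\ \cdot\ [x^{I-1}]\ \Omega(x)\,Z_n(x_1,x_3;x_2,x_4).\tag{2}$$

To evaluate the polynomial in (2), define for $j\ge0$
$$d_j=\frac{Z_{j+1}}{Z_j},\qquad L_j(z)=\frac{(z-1)^j}{z^{j+1}}\,h_{j+1}(z),\qquad U_j(w)=\frac{(1-w)^j}{w}\,h_{j+1}(1/w),$$
$$\Phi_j(z,w)=\frac1{\alpha(z,w)\beta(z,w)}-\sum_{i=0}^{j-1}d_iL_i(z)U_i(w).$$

**Theorem 2.** Let $z=(z_1,\dots,z_k)$ and $w=(w_1,\dots,w_l)$, with $0\le l\le k\le n$. Then
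$$Z_n(z;w)=Z_{n-l}\,Q\,\det\Big(L_{n-k}(z_r),\dots,L_{n-l-1}(z_r),\ \Phi_{n-l}(z_r,w_1),\dots,\Phi_{n-l}(z_r,w_l)\Big)_{r=1}^k,\tag{3}$$
where
$$Q=\frac{\prod_{r,t}\alpha(z_r,w_t)\beta(z_r,w_t)}{V(z)V(-w)}\ \prod_r\frac{z_r^{\,n-l}}{(z_r-1)^{n-k}}\ \prod_t\frac{w_t^{\,n-k}}{(1-w_t)^{n-l}}.$$
The case $k<l$ follows from $Z_n(z;w)=\bar Z_n(w;z)$.

The case $l=0$ is due to Colomo and Pronko [CP1], and the proof extends their method. Cases with at most two variables of each kind are studied in [S, Be, LZ].

For fixed depths, neither the number of variables in (2) nor the size of the determinant in (3) grows with $n$.

**Corollary 3.** Let $a=b=1$, assume (1), and suppose $K=k_1+k_2+k_3+k_4\le n$. List all the variables $x_{s,r}$ as $y_1,\dots,y_K$.

(i) We have
$$N(I)=Z_n\,[x^{I-1}]\ \Omega(x)\,\frac{\det\big(y_r^{K-t}(y_r-1)^{t-1}h_{n-K+t}(y_r)\big)_{r,t=1}^K}{V(y)},\tag{4}$$
where now $\phi_s(x,y)=1-x+xy$ and $\alpha_s(x,y)=1-y+xy$.

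(ii) For $J\subseteq[n]$ with $|J|=K$, let $A_n(J)$ count the ASMs of order $n$ with $K$ given admissible top rows whose column sums form the indicator of $J$. Then
$$N(I)=\sum_Jc(I,J)\,A_n(J),$$
where the $c(I,J)$ are explicit integers independent of $n$.

When all $k_s=1$, formula (4) is the coefficient form of the Ayyer–Romik theorem.

For an example of depth two, take $m_1=3$, $m_2=2$, $I_2=\{2\}$ and $I_3=I_4=\emptyset$. For $I_1=\{1,2\},\{1,3\},\{2,3\}$, Theorem 1 gives $3,2,1$, in agreement with a direct count.

For the last result, choose an ASM $M$ of order $n$ with probability $\operatorname{wt}(M)/Z_n$. Let $\lambda^{s,j}$ be the increasing list of the $j$ columns in which the first $j$ rows of $M^{(s)}$ sum to 1. The array $\Lambda_s^k=(\lambda^{s,j})_{j\le k}$ encodes the $k$ lines nearest side $s$.

The *GUE-corners process of rank $k$* is the array of eigenvalues of the upper-left corners of a $k\times k$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}H^2/2}$. For $\Delta<1$, Theorem 1.3 of [GL] gives constants $\mu_s$ and $\sigma_s>0$, depending only on $(a_s,b_s)$, such that for each $s$ and $k$ the array
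$$X_s^k=\frac{\Lambda_s^k-\mu_sn}{\sigma_s\sqrt n}$$
converges in law to this process.

**Theorem 4.** Let $\Delta<1$, fix $k\geq 1$, and let $n\to\infty$.

(i) $(X_1^k,\dots,X_4^k)$ converges in law to four independent GUE-corners processes.

(ii) The total variation distance between the law of $(\Lambda_1^k,\dots,\Lambda_4^k)$ and the product of its four marginals tends to 0.

Gorin's prediction is part (i) for $a=b=1$.

Part (ii) fails for $\Delta>1$. In that case, by [GL], a corner entry equals 1 with probability tending to a limit in $(0,1)$, and this entry belongs to two sides. The case $\Delta=1$ is not treated here.

## 3. Preliminaries

For $J=\{j_1<\dots<j_k\}\subseteq[m]$, a *$J$-strip* is a $k\times m$ matrix such that:

- all partial row sums from the left and partial column sums from the top lie in $\{0,1\}$;
- all row sums equal 1;
- the column sums form the indicator of $J$.

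Let $F_J(z;w)$ be the total inhomogeneous weight of the $J$-strips. We use the following observation several times.

> **(★)** The last $d$ columns of a $J$-strip are zero if and only if $J$ contains none of them. The same holds for the first $d$ columns.

Indeed, in the rightmost nonzero column every nonzero entry is the last one in its row, so it equals $+1$. That column therefore belongs to $J$. The leftmost nonzero column is treated in the same way.

### The standard weights

Our weights are a rescaling of the usual integrable ones. Assume $\Delta\ne\pm1$; the two conclusions below extend to $\Delta=\pm1$ by continuity. Choose $q$ with $q+q^{-1}=2\Delta$, and put $\langle x\rangle=(x-x^{-1})/(q-q^{-1})$.

Since $(a-qb)(a-q^{-1}b)=1$, direct expansion gives, for $\epsilon=\pm1$,
$$a\alpha(z,w)-q^\epsilon b\beta(z,w)=(az-q^\epsilon b)\cdot\frac{a-q^\epsilon bw}{a-q^\epsilon b}.$$
The two values of the first factor have product $\rho(z)$, and those of the second have product $\bar\rho(w)$. So for generic $z,w$ we can write these factors as $\rho(z)^{1/2}u^{-\epsilon}$ and $\bar\rho(w)^{1/2}v^\epsilon$. Then
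$$a\alpha=(\rho\bar\rho)^{1/2}\langle qu/v\rangle,\qquad b\beta=(\rho\bar\rho)^{1/2}\langle u/v\rangle.$$

The weight of cell $(i,j)$ is therefore $(\rho(z_i)\bar\rho(w_j))^{(1-M_{ij})/2}$ times the standard weight, which is $\langle qu_i/v_j\rangle$, $\langle u_i/v_j\rangle$ or 1. The product of the prefactors depends only on the row and column sums.

Two classical facts about the standard weights now apply [KBI, ICK]. First, the row operators commute by the Yang–Baxter equation, so **$F_J$ is symmetric in $z$**. Second, the Izergin–Korepin formula gives the standard partition function as
$$\frac{\prod_{i,j}\langle qu_i/v_j\rangle\langle u_i/v_j\rangle}{\prod_{i<j}\langle u_i/u_j\rangle\langle v_j/v_i\rangle}\ \det\left(\frac1{\langle qu_i/v_j\rangle\langle u_i/v_j\rangle}\right).$$
We have
$$(\rho(z_i)\rho(z_j))^{1/2}\langle u_i/u_j\rangle=ab(z_j-z_i),\qquad (\bar\rho(w_i)\bar\rho(w_j))^{1/2}\langle v_j/v_i\rangle=ab(w_i-w_j).$$
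With all $2n$ variables present, the formula thus becomes
$$Z_n(z;w)=\frac{\prod_{i,j}\alpha(z_i,w_j)\beta(z_i,w_j)}{V(z)V(-w)}\ \det\big(\Phi_0(z_i,w_j)\big)_{i,j=1}^n.\tag{5}$$

### The Bethe wave function

Let $\operatorname{Sym}$ denote the sum over all permutations of $z_1,\dots,z_k$. The following formula is classical (see [KBI, CP2]). We prove it to fix the normalization.

**Lemma 5.** Put $f_j(z)=\prod_{i<j}a\alpha(z,w_i)\prod_{j<i\le m}b\beta(z,w_i)$. Then
$$F_J(z;w)=(ab)^{-\binom k2}\operatorname{Sym}\left[\prod_{r<t}\frac{\phi(z_r,z_t)}{z_t-z_r}\prod_{r=1}^kf_{j_r}(z_r)\right].$$

*Proof.* Use induction on $m$. For $k=0$ both sides are 1. The last column of a strip contains no $-1$.

If $m\notin J$, the last column consists of $b$-zeros. Both sides are then $\prod_rb\beta(z_r,w_m)$ times their values for $m-1$ columns.

If $m\in J$, the last column has one 1 and $k-1$ zeros. Both sides are polynomials in $w_m$ of degree at most $k-1$. For generic $z$, the equations $\beta(z_r,w_m)=0$ give $k$ distinct values of $w_m$. By symmetry in $z$, it is enough to compare the two sides when $\beta(z_1,w_m)=0$.

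On the left, only strips with upper-right entry 1 contribute. We obtain
$$f_m(z_1)\prod_{r>1}a\alpha(z_r,w_m)\cdot F_{J\setminus\{m\}}(z_2,\dots,z_k;w_1,\dots,w_{m-1}).$$
On the right, $f_j(z_1)=0$ for $j<m$, so $z_1$ must occupy the last place. By induction we obtain the same expression, with $a\alpha(z_r,w_m)$ replaced by
$$\frac{\phi(z_r,z_1)\,b\beta(z_r,w_m)}{ab\,(z_1-z_r)}.$$
These two quantities agree, because $\beta(y,w)=0$ implies
$$\beta(x,w)=a^2(x-y)(w-1),\qquad \alpha(x,w)=-(w-1)\phi(x,y).\qquad\blacksquare$$

When all $w_i=1$, Lemma 5 reads
$$F_J=(ab)^{-\binom k2}\prod_{j\in J}a^{j-1}b^{m-j}\cdot P_J(z),\qquad P_J=\operatorname{Sym}\left[\prod_{r<t}\frac{\phi(z_r,z_t)}{z_t-z_r}\prod_rz_r^{\,j_r-1}\right].\tag{6}$$

**Lemma 6** (Tracy–Widom). For positive integers $i_1<\dots<i_k$,
$$[z_1^{i_1-1}\cdots z_k^{i_k-1}]\ P_J(z)\prod_{r<t}\frac{z_t-z_r}{\phi(z_r,z_t)}=\begin{cases}1&\text{if }J=\{i_1,\dots,i_k\},\\0&\text{otherwise.}\end{cases}$$

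*Proof.* The series in question equals
$$\sum_{\pi\in S_k}\ \prod_{\substack{r<t\\ \pi(r)>\pi(t)}}\left(-\frac{\phi(z_{\pi(r)},z_{\pi(t)})}{\phi(z_{\pi(t)},z_{\pi(r)})}\right)\prod_rz_{\pi(r)}^{\,j_r-1}.$$
For $\phi(x,y)=p+(1-p)xy-x$ with $0<p\le1$, the assertion is exactly Theorem 2.1 of [TW] at time zero.

In general, normalize $\phi$ to $1-ux+vxy$. The coefficient is a polynomial $C(u,v)$, and [TW] gives its value when $u=1+v$ and $v\ge0$. Rescaling all variables shows that
$$C(cu,c^2v)=c^{\sum i_r-\sum j_r}\,C(u,v).$$
So the assertion holds on a subset of $\mathbb R^2$ with nonempty interior, and hence identically. ∎

## 4. Proof of Theorem 1

Consider ASMs of order $n$. Attach $x_{s,r}$ to row $r$ of $M^{(s)}$ for $r\le k_s$, and attach 1 to all other lines. By (1), $m_s=n-k_{s-1}-k_{s+1}$.

Assign to side $s$ the corner block $C_s$, defined as the upper-right $k_s\times k_{s-1}$ block of $M^{(s)}$. These are the four corner blocks of $M$. For $T\subseteq\{1,2,3,4\}$, let $Z^T$ be the total inhomogeneous weight of the ASMs for which $\{s:C_s\ne0\}=T$. Then
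$$Z_n(x_1,x_3;x_2,x_4)=\sum_TZ^T.$$

**Step 1. If $s\in T$, then $V(x_s)Z^T$ lies in the ideal generated by $x_{s,1}^{m_s},\dots,x_{s,k_s}^{m_s}$.**

By rotation we may take $s=1$. Cut the matrix below row $k_1$. The upper part is a $J$-strip with $n$ columns. The admissible lower parts, and their weights, depend on the upper part only through $J$.

By (★), the set $J$ determines which of the two upper corner blocks vanish. The other two blocks lie below the cut. The condition defining $Z^T$ therefore restricts only $J$ and the lower part, and
$$Z^T=\sum_{J:\ \max J>n-k_4}F_J\,G_J$$
for some polynomials $G_J$.

The $m_1$ middle columns carry the variable 1 and lie to the left of column $\max J$. Each contributes a factor $a\alpha(z,1)=az$ to $f_{\max J}(z)$. So $z^{m_1}$ divides $f_{\max J}(z)$.

By Lemma 5, $V(x_1)F_J$ is a sum of polynomials, each containing a factor $f_{\max J}(x_{1,r})$ for some $r$. This proves Step 1.

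Now $\Omega$ is $V(x_s)$ times a power series, and every exponent $i_{s,r}-1$ is less than $m_s$. Hence
$$[x^{I-1}]\,\Omega\,Z^T=0\qquad\text{for }T\ne\emptyset.\tag{7}$$

**Step 2. The term $T=\emptyset$.**

Suppose all four corner blocks vanish. Then the first $k_s$ rows of $M^{(s)}$, restricted to the $m_s$ middle columns, form a $J_s$-strip with $J_s\subseteq[m_s]$ and $|J_s|=k_s$. The central rectangle is a filling with border data $(J_1,\dots,J_4)$. Conversely, any four such strips and any such filling combine into an ASM with zero corner blocks. The types of the zeros are preserved by this correspondence.

The upper-left block of $M^{(s)}$ consists of $a$-zeros of $M^{(s)}$, so its weight is $\prod_{r,t}a_s\alpha_s(x_{s,r},x_{s+1,t})$. Let $F^{(s)}_{J_s}$ denote the polynomial (6) with parameters $a_s,b_s,m_s$. Then
$$Z^\emptyset=\prod_s\prod_{r,t}a_s\alpha_s(x_{s,r},x_{s+1,t})\ \sum_{J_1,\dots,J_4}N(J_1,\dots,J_4)\prod_sF^{(s)}_{J_s}(x_s).\tag{8}$$

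Multiplication by $\Omega$ cancels the corner factors. In each summand the four groups of variables then separate. Applying Lemma 6 to each group leaves only the summand with $J_s=I_s$ for all $s$. Thus
$$[x^{I-1}]\,\Omega\,Z^\emptyset=N(I)\prod_s\Big((ab)^{-\binom{k_s}2}\prod_{i\in I_s}a_s^{\,i-1}b_s^{\,m_s-i}\Big).$$
Together with (7), this proves (2). ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Both sides of (3) are rational, so we may work near $z_r=w_t=1$. Expand $\Phi_0$ in $\xi=z-1$ and $\eta=1-w$. For any $0\le k,l\le n$, form an $n\times n$ matrix by applying the following functionals to $\Phi_0$.

- Rows: $[\xi^0],\dots,[\xi^{n-k-1}]$, followed by evaluation at $z_1,\dots,z_k$.
- Columns: $[\eta^0],\dots,[\eta^{n-l-1}]$, followed by evaluation at $w_1,\dots,w_l$.

Call its determinant $D$. In (5), let the first $n-k$ row variables and the first $n-l$ column variables tend to 1. Since $\Phi_0(z,1)=1/z$ and $\Phi_0(1,w)=1/w$, the limit is
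$$Z_n(z;w)=QD.\tag{9}$$

For $k=l=0$, this says that the leading principal minors of the coefficient matrix of $\Phi_0$ are $Z_1,Z_2,\dots$, which are positive. Gaussian elimination therefore gives a formal expansion
$$\Phi_0=\sum_{j\ge0}d_jL_j^*(z)U_j^*(w),\qquad L_j^*=\xi^j+O(\xi^{j+1}),\quad U_j^*=\eta^j+O(\eta^{j+1}).\tag{10}$$
Each $L_j^*$ and $U_j^*$ arises after finitely many steps, so it is holomorphic near 1. Let $\Phi_j^*$ be the tail of (10) starting at index $j$. It is divisible by $\xi^j\eta^j$.

The function $[\eta^j]\Phi_0$ equals $d_jL_j^*$ plus a combination of $L_0^*,\dots,L_{j-1}^*$. So column operations replace the column functions of $D$ by
$$d_0L_0^*,\ \dots,\ d_{n-l-1}L_{n-l-1}^*,\ \Phi_{n-l}^*(\cdot,w_1),\ \dots,\ \Phi_{n-l}^*(\cdot,w_l).$$
Take out the factor $d_0\cdots d_{n-l-1}=Z_{n-l}$. If $l\le k$, the first $n-k$ rows now consist of a unitriangular block followed by zeros. This proves (3) with the starred functions.

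The case $(k,l)=(1,0)$, together with $Z_n(z;\,)=Z_nh_n(z)$, gives $L_{n-1}^*=L_{n-1}$. The same argument with row operations and $k=0$ gives
$$Z_n(\,;w)=\frac{Z_n}{V(-w)}\prod_t\frac{w_t^n}{(1-w_t)^{n-l}}\ \det\big(U^*_{n-l}(w_t),\dots,U^*_{n-1}(w_t)\big)_{t=1}^l.\tag{11}$$

A first column with its 1 in row $i$ has $n-i$ $b$-zeros, and transposition preserves $\operatorname{wt}$. Hence, for a single variable, $Z_n(\,;w)=Z_nw^{n-1}h_n(1/w)$. Now (11) with $l=1$ gives $U_{n-1}^*=U_{n-1}$. Since $n$ is arbitrary, all stars can be removed. ∎

**Proof of Corollary 3.** Stroganov [S] proved that for $a=b=1$ the polynomial $Z_n(z;w)$ is symmetric in all $2n$ variables. (In the notation of [AR], our variables are $\sin(\pi/3+u_i)/\sin(\pi/3-u_i)$, and their partition function is ours times $\prod_i\big(\tfrac2{\sqrt3}\sin(\pi/3-u_i)\big)^{n-1}$.) Hence
$$Z_n(x_1,x_3;x_2,x_4)=Z_n(y;\,).$$
Part (i) follows from (2) and the case $l=0$ of (3).

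Cutting below row $K$ and using (6) gives $Z_n(y;\,)=\sum_JA_n(J)P_J(y)$. So (ii) holds with
$$c(I,J)=[x^{I-1}]\,\Omega(x)P_J(y).$$
Both $\Omega$ and $P_J$ have integer coefficients, and neither depends on $n$. ∎

## 6. Proof of Theorem 4

Besides the one-side theorem of [GL], we use two published results.

**(A)** For $\Delta<1$ there are constants $\gamma$ and $f$ such that $Z_n/(n^\gamma e^{fn^2})$ is bounded above and below by positive constants. This is proved in [BF] for $|\Delta|<1$, in [BB] for $\Delta=-1$, and in [BL] for $\Delta<-1$. We need only the consequence that $d_{j+1}\le Cd_j$ for some constant $C$ and all $j$.

**(B)** Let $y\in\mathbb R^p$ have strictly increasing coordinates, and let $W$ be Haar unitary. The eigenvalues of the proper upper-left corners of $W\operatorname{diag}(y)W^*$ are uniformly distributed on the polytope of arrays interlacing $y$ [Bar, Proposition 4.7]. Call this uniform density $g_y$.

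Step 2 below uses the row statistics of Gorin and Panova [GP], and Step 4 adapts Gorin's argument [G] to four matrices.

Write $\hat Z_n(z;w)=Z_n(z;w)/Z_n$. Put $p=k+1$ and assume $n>2p$.

### Step 1. Rows and columns decouple

Fix $l$. For $r\le l$ let $z_r=e^{\mathrm i\theta_r/\sqrt n}$ and $w_r=e^{\mathrm i\theta'_r/\sqrt n}$, where the $\theta_r$ are fixed distinct nonzero reals, and likewise the $\theta'_r$. We claim that
$$\hat Z_n(z;w)=\hat Z_n(z;\,)\,\hat Z_n(\,;w)+O(1/n).\tag{12}$$

The polynomial $h_{j+1}$ has degree $j$, and its coefficients are nonnegative and sum to 1. Together with (A), this shows that (10) converges absolutely and uniformly near $(1,1)$. Its sum has the same Taylor series as $\Phi_0$, so it equals $\Phi_0$ there. On the unit circle we also have
$$|L_j(z)|\le|z-1|^j,\qquad |U_j(w)|\le|w-1|^j.\tag{13}$$

Apply the Cauchy–Binet formula to (3), with $l$ variables of each kind:
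$$\hat Z_n(z;w)=\prod_{r,t}\frac{\alpha(z_r,w_t)\beta(z_r,w_t)}{z_rw_t}\ \sum_{n-l\le j_1<\dots<j_l}\frac{d_{j_1}\cdots d_{j_l}}{d_{n-l}\cdots d_{n-1}}\ \mathcal L_{\mathbf j}\,\mathcal U_{\mathbf j},$$
where
$$\mathcal L_{\mathbf j}=\frac{\det(L_{j_t}(z_r))}{V(z)}\prod_r\frac{z_r^n}{(z_r-1)^{n-l}},\qquad \mathcal U_{\mathbf j}=\frac{\det(U_{j_t}(w_r))}{V(-w)}\prod_r\frac{w_r^n}{(1-w_r)^{n-l}}.$$
The prefactor is $1+O(1/n)$.

Let $\delta=\sum_t\big(j_t-(n-l+t-1)\big)$, a sum of nonnegative integers. By (A), the ratio of the $d$'s is at most $C^\delta$. Both Vandermonde products have exact order $n^{-\binom l2/2}$. Expanding the determinants and using (13) therefore gives
$$|\mathcal L_{\mathbf j}|,\ |\mathcal U_{\mathbf j}|\le C_1\,(C_1/\sqrt n)^\delta,$$
with $C_1$ independent of $n$ and $\mathbf j$.

At most $(\delta+1)^l$ terms have a given value of $\delta$. So the terms with $\delta\ge1$ sum to $O(1/n)$. The single term with $\delta=0$ is bounded, and it equals $\hat Z_n(z;\,)\hat Z_n(\,;w)$ by (3) and (11). This proves (12).

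### Step 2. The line statistics are independent Gaussians in the limit

Write $|\lambda|$ for the sum of the entries of $\lambda$, and put
$$R_{s,j}=\sum_i i\,M^{(s)}_{ji}=|\lambda^{s,j}|-|\lambda^{s,j-1}|,\qquad \tilde R_{s,j}=\frac{R_{s,j}-\mu_sn}{\sigma_s\sqrt n}.$$
For fixed $s$, the theorem of [GL] shows that any finitely many $\tilde R_{s,j}$ converge jointly to diagonal entries of a GUE matrix. These are independent standard normal variables.

Summation by parts shows that $R_{s,j}$ is the number of cells with left sum 0 in row $j$ of $M^{(s)}$. Outside the at most $2j-1$ columns of $\lambda^{s,j}\cup\lambda^{s,j-1}$, every entry of this row is a zero with upper sum 0. Therefore
$$\text{row }j\text{ of }M^{(s)}\text{ has at most }2j-1\text{ nonzero entries and }R_{s,j}+O(j)\ \ a\text{-zeros}.\tag{14}$$

Fix distinct nonzero reals $t_{s,j}$ for $j\le p$. Mark row $j$ of $M^{(s)}$ with the variable $x_{s,j}=\exp\big(\mathrm i t_{s,j}/(\sigma_s\sqrt n)\big)$. Compare the inhomogeneous weight of each cell with its homogeneous weight.

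- For a cell on exactly one marked line, the ratio is $x_{s,j}$ for an $a$-zero of $M^{(s)}$. It is 1 for a $b$-zero or an entry 1, and $1+O(n^{-1/2})$ for an entry $-1$.
- For each of the $4p^2$ cells on two marked lines, the ratio is $1+O(n^{-1/2})$.

By (14) and $|x_{s,j}|=1$, it follows that
$$\hat Z_n(x_1,x_3;x_2,x_4)=\mathbb E\prod_{s,j}x_{s,j}^{R_{s,j}}+O(n^{-1/2}).\tag{15}$$

By symmetry in the row variables, we may compute $\hat Z_n(x_1,x_3;\,)$ with all $2p$ variables placed in the top $2p$ rows. Note that $\mu_3=\mu_1$ and $\sigma_3=\sigma_1$. The same comparison of weights, together with the one-side limit, gives
$$\hat Z_n(x_1,x_3;\,)\prod_{s\in\{1,3\}}\prod_jx_{s,j}^{-\mu_sn}\ \longrightarrow\ \exp\Big(-\tfrac12\sum_{s\in\{1,3\}}\sum_jt_{s,j}^2\Big).$$
The corresponding statement holds for sides 2 and 4.

By (12) and (15), the joint characteristic function of the $4p$ variables $\tilde R_{s,j}$ tends to $\exp(-\frac12\sum t_{s,j}^2)$ on a dense set of arguments. These variables are tight, so they converge jointly to independent standard normals.

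### Step 3. The conditional law of the strips

Since $1\le\lambda^{s,1}\le n$ and its rescaled limit is a nondegenerate Gaussian, we have $0<\mu_s<1$. So with probability tending to 1, all entries of all four lists $\lambda^{s,p}$ lie in $(p,n-p]$.

Condition on four such lists. By (★), the four $p\times p$ corner blocks vanish. By the decomposition that gave (8), the four strips are then independent, each with probability proportional to its weight.

Strips with a given $\lambda^{s,p}$ correspond to integer arrays with strictly increasing, weakly interlacing rows. If all the interlacing is strict, row $j$ of $M^{(s)}$ has exactly $2j-1$ nonzero entries and exactly $R_{s,j}-j$ $a$-zeros. Since $\sum_{j\le p}R_{s,j}=|\lambda^{s,p}|$, all strictly interlacing arrays have the same weight. By (14), the weight of any other array is within a constant factor of this weight.

Add independent uniform $[0,1)$ variables to the entries of $\Lambda_s^k$ before rescaling, and call the result $\tilde X_s$. Suppose that the rescaled $\lambda^{s,p}$ tends to a vector $y$ with distinct coordinates.

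The strictly interlacing arrays are the interior lattice points of a polytope whose rescaling tends to the polytope in (B). The other arrays lie on its boundary, and so form a fraction $O(n^{-1/2})$ of the total. Hence the conditional density of $\tilde X_s$ tends to $g_y$ almost everywhere. By Scheffé's lemma it converges in $L^1$.

### Step 4. Identification of the limit

By tightness, every subsequence has a further subsequence along which the four rescaled lists $\lambda^{s,p}$ converge jointly, say to $(Y_1,\dots,Y_4)$. Each $Y_s$ is a GUE spectrum, so it has distinct coordinates almost surely.

Step 3, Skorokhod's representation theorem and bounded convergence give two conclusions along this subsequence.

- The joint density of $(\tilde X_1,\dots,\tilde X_4)$ converges in $L^1$ to $\mathbb E\,[g_{Y_1}\otimes\dots\otimes g_{Y_4}]$.
- The arrays $(X_1^p,\dots,X_4^p)$ converge in law. In the limit their $p$-th rows are the $Y_s$, and their remaining parts are conditionally independent with densities $g_{Y_s}$.

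Let $W_1,\dots,W_4$ be independent Haar unitaries, independent of the $Y_s$, and put $H_s=W_s\operatorname{diag}(Y_s)W_s^*$. By (B), the limit is the joint law of the corner eigenvalues of $H_1,\dots,H_4$.

Diagonal entries are differences of traces of consecutive corners. By Step 2, the $4p$ diagonal entries of the $H_s$ are therefore independent standard normals.

The joint law of the $H_s$ is invariant under conjugating each one by its own unitary matrix. Given Hermitian matrices $T_1,\dots,T_4$, we may thus diagonalize them separately and obtain
$$\mathbb E\exp\Big(\mathrm i\sum_s\operatorname{tr}T_sH_s\Big)=\exp\Big(-\tfrac12\sum_s\operatorname{tr}T_s^2\Big).$$
So $H_1,\dots,H_4$ are independent GUE matrices. The limit does not depend on the subsequence, which proves (i).

It also follows that the density of $(\tilde X_1,\dots,\tilde X_4)$ converges in $L^1$ to a product of four GUE-corners densities. The product of its marginals converges in $L^1$ to the same limit. Since $\Lambda_s^k$ is a function of $\tilde X_s$, this proves (ii). ∎
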